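\documentclass[leqno,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{The Gromov--Vaserstein problem in rigid analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\para}{\par\bigskip\noindent\refstepcounter{satz}{\bf\thesatz}\quad}
\newcommand{\pf}{\par\noindent{\sc Proof:} }
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\spm}{\mathrm{Sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ko}{k^{\circ}}
\newcommand{\koo}{k^{\circ\circ}}

\begin{document}
\maketitle

\begin{abstract}
We show that the factorization problem of Gromov and Vaserstein has a negative answer in rigid analysis. The group $\SK_1$ is non-trivial for the ring of entire functions of one variable over ${\mathbb C}((t))$, and for the ring of analytic functions on the open bidisc over ${\mathbb C}_p$. On a smooth affinoid curve over ${\mathbb C}_p$, by contrast, every analytic or overconvergent matrix in $\SL_n$, $n\ge3$, is a product of elementary matrices whose number is bounded in terms of $n$ alone.
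\end{abstract}

\begin{center}{\bf Introduction}\end{center}

A matrix of determinant one over a field is a product of elementary matrices. If the matrix depends on parameters, one would like the factors to depend on them in the same way. For continuous dependence this was achieved by Vaserstein (\cite{va2}). Gromov (\cite{gr}, 3.5.G) asked for the holomorphic version, and Ivarsson and Kutzschebauch (\cite{ik}) proved it: every null-homotopic holomorphic map from a finite dimensional reduced Stein space $X$ to $\SL_n({\mathbb C})$ is a product of holomorphic elementary matrices. In particular $\SK_1(\OO(X))$ is trivial if $X$ is an affine space or a polydisc. For $n\ge3$ the algebraic version holds as well, by Suslin (\cite{su}) on affine spaces and by Stavrova (\cite{st}) for ${\bf A}^1$-null-homotopic maps on smooth affine varieties. A survey is given in \cite{hk}. These results suggest the same answer on smooth rigid analytic Stein spaces. To our knowledge this case has not been decided. We show that the answer is negative, however large $n$ is taken.

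The problem is tied to the question whether the number of factors is bounded. For $n\ge3$ it is bounded over rings of algebraic integers (Carter and Keller \cite{ck}), over ${\mathbb F}_q[x]$ (Nica \cite{ni}) and, uniformly, over the coordinate rings of smooth affine curves over finite fields (Trost \cite{tr}; see also \cite{kpv}). Van der Kallen (\cite{vdk2}) proved that it is unbounded over $F[x]$ if $F$ has infinite transcendence degree, hence over ${\mathbb C}_p[x]$. We will see that it becomes bounded again when the polynomials over ${\mathbb C}_p$ are replaced by the overconvergent power series on the closed unit disc.

Let $k$ be a complete non-archimedean field. Section 1 collects some facts on $K_2$. In section 2 we assume that the value group of $k$ has infinite rational rank or that its residue field has infinite transcendence degree. On every Stein space $X$ of positive dimension we then construct an ${\bf A}^1$-null-homotopic matrix with non-trivial class in $\SK_1(\OO(X))$ (Theorem \ref{stein}). This includes the affine line and the open disc, and it shows that $\SK_1$ of the Robba ring over $k$ is non-trivial. The method is van der Kallen's comparison of symbol lengths at two points. In place of the equality $K_2(F[x])=K_2(F)$ we use an invariant of $K_2$ which is constant on analytic discs. Section 3 gives a second obstruction, on open bidiscs over any field which is not spherically complete, for example over ${\mathbb C}_p$ (Theorem \ref{bidisc}). Nested balls enter here as they do in Lazard's work on divisors (\cite{la}).

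Sections 4 and 5 contain the positive result (Theorem \ref{main}). For $n\ge3$ there is a number $\nu(n)$ such that, for every prime $p$ and every smooth one-dimensional affinoid or dagger algebra $A$ over ${\mathbb C}_p$, each element of $\SL_n(A)$ is a product of $\nu(n)$ elementary matrices. The analogue in characteristic $p$ is proved at the same time. We use the power lemma of \cite{ck} and the compactness method of Carter, Keller and Paige (\cite{mo}). These authors rely on Dirichlet's theorem on primes in progressions. Our substitute is Proposition \ref{dirichlet}, which moves a divisor to points where a suitable function takes its values in a group with four generators.

We do not decide the problem over ${\mathbb Q}_p$, nor for entire functions or on the one-dimensional open disc over ${\mathbb C}_p$.

\section{Words and symbols}

Rings are commutative. The field $k$ is complete for a non-trivial non-archimedean absolute value. Its valuation ring, maximal ideal and residue field are $\ko$, $\koo$ and $\tilde k$. Functions on affinoid spaces are measured by the supremum norm, and matrices by the largest norm of an entry. Our reference for rigid analysis is \cite{bgr}.

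\para\label{k2} By a word over a ring $R$ we mean a finite product of generators $x_{ij}(t)$ of the Steinberg group $\St(R)$. Its matrix is the corresponding product of elementary matrices $e_{ij}(t)$. The matrices of words with indices $\le n$ form the group $E_n(R)$, and $\SK_1(R)=\bigcup_n\SL_n(R)/\bigcup_nE_n(R)$. The words with matrix $1$ represent the elements of $K_2(R)$. For units $u,v$ put
$$w(u)=x_{12}(u)x_{21}(-u^{-1})x_{12}(u),\qquad h(u)=w(u)w(-1),$$
$$\{u,v\}=h(uv)h(u)^{-1}h(v)^{-1}.$$
The matrix of $h(u)$ is ${\rm diag}(u,u^{-1})$, and $h(1)=1$ in $\St(R)$. If $R$ is a field, or a semilocal ring with infinite residue fields, then $K_2(R)$ is the abelian group generated by the symbols $\{u,v\}$ subject to bimultiplicativity, $\{u,-u\}=1$, and $\{u,1-u\}=1$ whenever $1-u$ is a unit (\cite{mi}, \S11; \cite{vdk1}).

\para\label{gauss} If the leading principal minors of $g\in\SL_n(R)$ are units, Gaussian elimination writes $g$ as a product of at most $c_n$ elementary matrices, where $c_n$ depends only on $n$. For $n=2$ we use the word
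$$x_{21}(g_{21}/g_{11})\,h(g_{11})\,x_{12}(g_{12}/g_{11}),$$
which has length $8$. This applies when $R$ is affinoid and $|g-1|<1$.

\begin{lem}\label{length} {\rm(cf.\ \cite{vdk2})} Let $F$ be a field and $n,N\in{\mathbb N}$. There is a number $s$ such that every word over $F$ of length $\le N$, with indices $\le n$ and matrix $1$, is a product of $s$ symbols in $K_2(F)$.
\end{lem}

\pf Otherwise there are such words $w_1,w_2,\ldots$, where $w_m$ is not a product of $m$ symbols. We may assume that they all have the same sequence of indices. They define a word with matrix $1$ over a non-principal ultrapower of $F$. By \ref{k2} this word is a product of finitely many symbols, say $s$. The equality results from finitely many applications of the Steinberg relations, so it holds in infinitely many components. This is absurd for $m\ge s$.

\section{Stein spaces}

\para\label{delta} We say that $k$ has infinite rank if $|k^{\times}|\otimes{\mathbb Q}$ has infinite dimension or $\tilde k$ has infinite transcendence degree over its prime field. Examples are ${\mathbb C}((t))$ and all fields with $|k^{\times}|={\mathbb R}_{>0}$. In this section $k$ has infinite rank, and $K$ is its completed algebraic closure.

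For every $m$ there are a valuation $v:K^{\times}\to\Gamma$ vanishing on $1+K^{\circ\circ}$ and elements $a_1,b_1,\ldots,a_m,b_m\in k^{\times}$ whose values are linearly independent in $\Gamma\otimes{\mathbb Q}$. In the first case take $v=-\log|.|$. In the second case take units of $\ko$ with algebraically independent residue classes. Put a monomial valuation of rank $2m$ on the field generated by these classes, extend it to $\tilde K$, and compose it with the valuation of $K$.

For $u\ne0,1$ the values $v(u)$ and $v(1-u)$ are equal or one of them is zero. By \ref{k2} we therefore have a homomorphism
$$\delta:K_2(K)\to{\textstyle\bigwedge^2}(\Gamma\otimes{\mathbb Q}),\qquad\{a,b\}\mapsto v(a)\wedge v(b).$$

\begin{lem}\label{const} For $w\in K_2(K\langle x\rangle)$ one has $\delta(w(0))=\delta(w(1))$.
\end{lem}

\pf Let $O$ be the semilocal ring of $K\langle x\rangle$ at the points $0$ and $1$. For $b\in K^{\circ}-\{0,1\}$ let
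$$\tau_b(f,g)=\pm(f^{\ord_bg}g^{-\ord_bf})(b)$$
be the tame symbol at $b$. For $a\in\{0,1\}$ and $f,g\in O^{\times}$ put
$$\theta_a(f,g)=v(f(a))\wedge v(g(a))-\sum_bv(\tau_b(f,g))\wedge v(a-b).$$
This pairing is bimultiplicative and alternating. We claim that $\theta_0=\theta_1$.

By Weierstrass preparation $O^{\times}$ is generated by the constants, by the functions $f\in K\langle x\rangle$ with $|f-1|<1$, and by the functions $x-b$. On two constants the claim is clear. The pairings $\theta_a$ vanish if one argument is of the second kind, since $v$ is zero on all its values. They vanish on $(c,x-b)$ for constant $c$, since $\tau_b(c,x-b)=c$. Finally let $b\ne b'$ and put $\alpha=v(a-b)$, $\beta=v(a-b')$, $\gamma=v(b-b')$. Then
$$\theta_a(x-b,x-b')=\alpha\wedge\beta-\gamma\wedge\beta+\gamma\wedge\alpha=(\alpha-\gamma)\wedge(\beta-\gamma),$$
which is zero because two of $\alpha,\beta,\gamma$ are equal. This proves the claim.

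Now write the image of $w$ in $K_2(O)$ as $\prod_i\{f_i,g_i\}$. All tame symbols of $w$ are trivial, because $w$ is a product of symbols of units over each local ring of $K\langle x\rangle$. Hence $\delta(w(a))=\sum_i\theta_a(f_i,g_i)$.

\begin{pro}\label{long} Let $n\ge2$ and $N\in{\mathbb N}$. There is a word $W(t)$ in generators $x_{12}(ct)$ and $x_{21}(ct)$, with $c\in k$, having the following property. If $\varphi\in K\langle x\rangle$ satisfies $\varphi(0)=0$ and $\varphi(1)=1$, then the matrix of $W(\varphi)$ is not a product of $N$ elementary matrices in $\SL_n(K\langle x\rangle)$.
\end{pro}

\pf Let $s$ be the number given by \ref{length} for $K,n,N$, and apply \ref{delta} with $m=2s+1$. Write $\prod_{i=1}^m\{a_i,b_i\}$ as a word, as in \ref{k2}, and multiply all its arguments by $t$. This is $W(t)$.

Suppose that a word $w$ over $K\langle x\rangle$, of length $\le N$ and with indices $\le n$, has the same matrix as $W(\varphi)$. Then $w(0)$ and $w(1)$ have matrix $1$. Applying \ref{const} to $W(\varphi)w^{-1}$ we get
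$$\sum_{i=1}^mv(a_i)\wedge v(b_i)=\delta(w(1))-\delta(w(0)).$$
The left hand side is an alternating tensor of rank $2m$. The right hand side has rank at most $4s<2m$.

\para\label{kiehl} Stein spaces are understood in the sense of Kiehl. Thus $X$ has an admissible affinoid covering $X_1\subset X_2\subset\ldots$ in which $X_j$ is a relatively compact Weierstrass domain in $X_{j+1}$. For a coherent sheaf $\mathcal F$ one has $H^1(X,\mathcal F)=0$, and $\mathcal F(X)$ has dense image in $\mathcal F(X_j)$ (\cite{ki}). We write ${\bf A}^1$ for the analytic affine line.

\begin{satz}\label{stein} Let $k$ have infinite rank and let $X$ be a Stein space of positive dimension over $k$. There is a matrix $G\in\SL_2(\OO(X\times{\bf A}^1))$ with $G(.,0)=1$ such that $g=G(.,1)$ lies in $E_n(\OO(X))$ for no $n$. Moreover, the class of $g$ in $\SK_1(\OO(X-X_i))$ is non-trivial for every $i$.
\end{satz}

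\pf We first note that for every $j$ there are a finite extension $k'$ of $k$ and a morphism $\iota_j:\spm(k'\langle x\rangle)\to X-X_j$ with $\iota_j(0)\ne\iota_j(1)$. Indeed, let $Z$ be an irreducible component of $X$ of positive dimension. It is not contained in $X_j$, since an affinoid space which is relatively compact in itself is finite. After a finite extension of $k$, the reduced space underlying $Z-X_j$ has a rational smooth point, and hence contains a closed disc. Choose two rational points of this disc with different images in $X$ and reparametrize. Passing to a subsequence of the $X_j$, we may assume that $\iota_j$ has its image in $X_{j+1}$.

Next, there are functions $\varphi_j\in\OO(X)$ with values $0$ at $\iota_j(0)$ and $1$ at $\iota_j(1)$ which are arbitrarily small on $X_j$. To see this, let $\mathcal I$ be the ideal sheaf of the two points. By \ref{kiehl} some function takes the required values. It can be corrected by a section of $\mathcal I$, since $\mathcal I(X)$ is dense in $\mathcal I(X_j)=\OO(X_j)$.

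Define words $W_j(t)$, of lengths $L_j$, by applying \ref{long} inductively with
$$n=j+1,\qquad N=j+8+L_1+\ldots+L_{j-1}.$$
Choose radii $1\le r_1\le r_2\le\ldots$ in $|k^{\times}|$ tending to infinity. Let $G_j$ be the matrix of $W_j(t\varphi_j)$, where $\varphi_j$ is taken so small on $X_j$ that $|G_j-1|<2^{-j}$ on $X_j\times\{|t|\le r_j\}$. The product $G=G_1G_2\cdots$ converges in $\SL_2(\OO(X\times{\bf A}^1))$, and $G(.,0)=1$. Put $g_j=G_j(.,1)$.

Suppose that $g$ is a product of $N_0$ elementary matrices in $\SL_{n_0}(\OO(X-X_i))$. Take $j\ge i,n_0,N_0$ and pull back the identity
$$g_j=(g_1\cdots g_{j-1})^{-1}\,g\,(g_{j+1}g_{j+2}\cdots)^{-1}$$
along $\iota_j$. The last factor has distance $<1$ from $1$ on $X_{j+1}$, so by \ref{gauss} its pullback is a product of $8$ elementary matrices. Hence the matrix of $W_j(\iota_j^*\varphi_j)$ is a product of $L_1+\ldots+L_{j-1}+j+8$ elementary matrices in $\SL_{j+1}(K\langle x\rangle)$. This contradicts the choice of $W_j$.

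\para For $X={\bf A}^d$, $d\ge1$, this answers the rigid analytic form of Gromov's question over fields of infinite rank. If $X$ is the open unit disc and the $X_i$ are closed discs, the union of the rings $\OO(X-X_i)$ is the Robba ring over $k$, so its $\SK_1$ is non-trivial. By \ref{gauss} the matrix $g$ is a product of elementary matrices on every affinoid subdomain of $X$.

\section{The open bidisc}

In this section we drop the assumption that $k$ has infinite rank.

\para\label{beta} For $\rho\in|k^{\times}|$ let $A_{\rho}$ be the algebra of the closed bidisc $|x|,|y|\le\rho$, and let $|.|_{\rho}$ be its multiplicative Gauss norm. Put
$$J(f,g)=\frac{\partial_xf\,\partial_yg-\partial_yf\,\partial_xg}{fg}.$$
For functions invertible at the origin, the value $J(f,g)(0)$ depends only on their classes in $B=k[x,y]/(x,y)^2$. By \ref{k2} we obtain a homomorphism $\beta:K_2(B)\to k$ with $\beta\{f,g\}=J(f,g)(0)$. If $w$ is a word over $A_{\rho}$ whose matrix is congruent to $1$ modulo $(x,y)^2$, we write $\beta(w)$ for the value of $\beta$ on the image of $w$ in $\St(B)$.

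\begin{lem}\label{bound} For $w\in K_2(A_{\rho})$ one has $|\beta(w)|\le\rho^{-2}$.
\end{lem}

\pf Let $F$ be the field of fractions of $A_{\rho}$. By \ref{k2} the pairing $J$ defines a homomorphism $J:K_2(F)\to F$. The functions $\partial_xf/f$ and $\partial_yf/f$ have norm $\le\rho^{-1}$ for all $f\in F^{\times}$, so $|J(w)|_{\rho}\le\rho^{-2}$. Over each local ring of $A_{\rho}$ the element $w$ is a product of symbols of units. Hence $J(w)$ lies in each of these local rings, and so in $A_{\rho}$. Using the local ring at the origin we also get $\beta(w)=J(w)(0)$. The estimate follows.

\begin{satz}\label{bidisc} Suppose that $k$ contains a decreasing sequence of closed balls with empty intersection, and let $r>0$ be the limit of their radii. Let $X$ be the open bidisc $|x|,|y|<r^{-1/2}$. Then some $g\in\SL_2(\OO(X))$ has non-trivial class in $\SK_1(\OO(X))$. In particular this holds for the open unit bidisc over ${\mathbb C}_p$.
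\end{satz}

\pf Let $D_j$, $j\ge0$, be the balls, with centres $z_j$ and radii $r_j$. We may assume that the $r_j$ decrease strictly. Since $k$ is not spherically complete, $|k^{\times}|$ is dense in ${\mathbb R}_{>0}$. For $j\ge1$ we can therefore choose $\rho_j\in|k^{\times}|$ and $a_j,b_j\in k$ with
$$r_j<\rho_j^{-2}<r_{j-1},\qquad a_jb_j=z_{j+1}-z_j,\qquad|a_j|,|b_j|<\rho_j^{-1}.$$
The bidiscs of radii $\rho_j$ exhaust $X$.

The word $\{1+a_jx,1+b_jy\}$ over $A_{\rho_j}$ has matrix $1$. Truncate the power series occurring in it at a high degree. We get a word $w_j$ over $k[x,y]$ with the same image in $\St(B)$, whose matrix $g_j$ satisfies $|g_j-1|_{\rho_j}<2^{-j}$. Thus $g_j\equiv1$ modulo $(x,y)^2$ and $\beta(w_j)=z_{j+1}-z_j$. The product $g=g_1g_2\cdots$ converges in $\SL_2(\OO(X))$.

Over $A_{\rho_j}$ the tail $g_jg_{j+1}\cdots$ is the matrix of the word $w'_j$ described in \ref{gauss}. The image of $w'_j$ in $\St(B)$ is $x_{21}(0)h(1)x_{12}(0)=1$. Hence $w_1\cdots w_{j-1}w'_j$ is a word over $A_{\rho_j}$ with matrix $g$ on which $\beta$ takes the value $z_j-z_1$. If $g$ were the matrix of a word $w$ over $\OO(X)$, then \ref{bound} would give
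$$|\beta(w)+z_1-z_j|\le\rho_j^{-2}<r_{j-1}$$
for all $j$. So $\beta(w)+z_1$ would lie in every $D_{j-1}$, which is impossible.

The field ${\mathbb C}_p$ contains a dense sequence. Choose nested balls with radii decreasing strictly to $1$, the $j$-th of which avoids the $j$-th term of the sequence. Their intersection is open and misses a dense set, so it is empty. This gives the last assertion.

\para The matrix $g(tx,ty)$, $|t|\le1$, joins $g$ to $1$. Since the bidisc is a retract of the polydiscs of higher dimension, the theorem holds for these as well.

\section{Functions on affinoid curves}

From now on $k$ is the completed algebraic closure of a non-archimedean local field $k_0$ of residue characteristic $p$. Thus $\tilde k=\overline{\mathbb F}_p$, and we normalize the logarithm so that $\log|k^{\times}|={\mathbb Q}$. Let $X=\spm(A)$ be a smooth connected affinoid curve over $k$. The ring $A$ is a Dedekind domain. We call a non-zero meromorphic function on $X$ simple if all its zeros and poles have order one. The zero set of $a\in A$ is denoted by $Z(a)$.

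\para\label{simple} Let $a,b\in A$ with $b\ne0$. Then for some $t\in A$ all zeros of $a+tb$ outside $Z(b)$ have order one. Indeed, choose $t_0\in A$ with $d(a/b+t_0)\ne0$. The function $a/b+t_0$ has finitely many critical values, and we take $t=t_0-\lambda$ for any other $\lambda\in k$.

It follows that for disjoint finite sets $S,S'\subset X$ there is a simple function in $A$ which vanishes on $S$ and nowhere on $S'$. Start from an $a$ with zeros of order one at the points of $S$ and no zero in $S'$. Let $b\ne0$ vanish to order at least two on $S\cup S'$ and at no other zero of $a$, and pass to $a+tb$.

\para\label{cartan} We use Cartan's lemma in the following form. Given a finite affinoid covering of $X$ and $\epsilon>0$, there is a $\delta>0$ such that every cocycle of units $(g_{ij})$ with $|g_{ij}-1|<\delta$ is the coboundary of units $(g_i)$ with $|g_i-1|<\epsilon$. In fact the additive \v Cech complex is exact by Tate's theorem, hence strict by the open mapping theorem. So one can divide $(g_{ij})$ by the coboundary of a cochain of the form $1+O(\delta)$ and leave a cocycle of the form $1+O(\delta^2)$. Iteration of this step converges.

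Let now $\Delta_z\subset X$ be finitely many disjoint affinoid subdomains, each identified with the closed unit disc by a coordinate $T$. Cover $X$ by the $\Delta_z$ and by finitely many affinoids whose union is the complement of the open discs $\{|T|<1\}$. Cartan's lemma then gives the following statement.

$(*)$ For $0<\epsilon<1$ there is a $\delta>0$ with this property. If $H_z\in k(T)$ are rational functions with $|H_z-1|<\delta$ at all points with $|T|=1$, then there is a meromorphic function $f$ on $X$, without zeros or poles outside the $\Delta_z$, such that $f/H_z$ is analytic on $\Delta_z$ and satisfies $|f/H_z-1|<\epsilon$ there.

\para\label{model} The curve $X$ is the complement of finitely many open discs in a smooth projective curve (\cite{vdp}, \cite{fm}). By semistable reduction (\cite{bl}) the latter has a flat projective model $\XX$ over $\ko$ with the following properties. The special fibre $Y$ is a connected nodal curve with smooth components $Y_v$. There is a finite non-empty set $P$ of points of the generic fibre, specializing to distinct smooth points of $Y$, such that $X$ is the complement of their residue discs. We may arrange that a given finite subset of $X$ specializes to distinct smooth points as well. A tilde denotes specialization or reduction. We call a vertex $v$ of the dual graph outer if $Y_v$ meets $\tilde P$, and inner otherwise.

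The edge belonging to a node $xy=c$ is given the length $-\log|c|$. Let $\psi$ be a ${\mathbb Q}$-valued function on the vertices whose slopes along all edges are integers. It defines a line bundle $\LL_{\psi}$ on $\XX$, trivial on the generic fibre. Its local sections are the functions $f$ with $\log|f|_v\le\psi(v)$, where $|.|_v$ is the absolute value at the generic point of $Y_v$. At a node it is generated by a constant multiple of a power of $x$. Its degree on $Y_v$ is the sum $\nabla\psi(v)$ of the outgoing slopes at $v$.

By the maximum principle $\nabla$ is injective as a map from the functions vanishing at the outer vertices to the functions on the inner vertices. Hence it is bijective over ${\mathbb Q}$. So, up to a positive integer factor, the degrees of $\LL_{\psi}$ on the inner components can be prescribed at will.

\begin{lem}\label{pic} {\rm(cf.\ \cite{vdp})} The class group of $A$ is a torsion group.
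\end{lem}

\pf Let $y\in X$ and choose $\XX$ so that $\tilde y$ is a smooth point. By \ref{model} there are $N>0$, a function $\psi$ and a divisor $Q$ supported on $P$ such that $\LL=\LL_{\psi}(Ny+Q)$ has degree zero on every $Y_v$. The group ${\rm Pic}^0(Y)(\overline{\mathbb F}_p)$ is torsion, so after taking a power we may assume that $\LL|_Y$ is trivial. Lift a trivialization locally. Then $\LL|_X=\OO_X(Ny)$ is given on a finite affinoid covering by a cocycle with $|g_{ij}-1|<1$. The powers $g_{ij}^{p^r}$ tend to $1$. By \ref{cartan} the divisor $p^rNy$ is principal for large $r$.

\begin{lem}\label{good} Let $S\subset X$ be finite. There are a model $\XX$ as in \ref{model} and a rational function $a$ with poles only in $P$ such that:\\
(i) $a$ is simple on $X$, and $D=Z(a)$ contains $S$.\\
(ii) The points of $D$ specialize to distinct smooth points, and every $Y_v$ meets $\tilde D$.\\
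(iii) Choose $c_v\in k$ with $|c_v|=|a|_v$ and let $a_v$ be the reduction of $a/c_v$ on $Y_v$. Then the order of $a_v$ is $1$ at the points of $\tilde D$, prime to $p$ at the nodes, and $0$ at all other points of $Y_v-\tilde P$.
\end{lem}

\pf Take a model in which $S$ specializes to distinct smooth points, and blow up the nodes so that each edge is cut in half. Let $\psi_0$ be the distance from the set of old vertices. All its slopes are $\pm1$. Choose $\psi_1$ with integer slopes and with $\nabla\psi_1>0$ at the inner vertices. Put
$$\psi=\psi_0+pm\psi_1,\qquad\LL=\LL_{\psi}(NP-S).$$
If first $m$ and then $N$ are taken large, the degrees of $\LL$ on all components become as large as we like. Then $\LL|_Y$ is very ample and $H^1(Y,\LL|_Y)=0$. By Bertini's theorem $\LL|_Y$ has a section whose divisor is reduced and avoids $\tilde S$, $\tilde P$ and the nodes. This divisor meets every component. By cohomology and base change the section lifts to $\XX$. Let $a$ be the lift, viewed as a rational function. Its zeros are the points of $S$ and one point above each zero of the section, all of order one. The order of $a_v$ at a node is minus the outgoing slope of $\psi$, hence congruent to $\pm1$ modulo $p$.

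\begin{lem}\label{witt} Let finitely many $F_z\in1+T^{-1}\koo[T^{-1}]$ and $\delta>0$ be given. There are a subgroup $\Gamma_0\subset k^{\times}$ with three generators and rational functions
$$G_z=\prod_{i=1}^{d_z}\frac{T-t_{z,i}}{T-t'_{z,i}}$$
such that $|G_z/F_z-1|<\delta$ on $|T|=1$. Here, for each $z$, the $t_{z,i}$ and $t'_{z,i}$ are $2d_z$ distinct elements of $\Gamma_0\cap\koo$.
\end{lem}

\pf After a small change of the coefficients we may assume that they all lie in a finite extension $L$ of $k_0$. Let $\pi$ be a uniformizer of $L$. As in the theory of big Witt vectors, each $F=F_z$ is congruent modulo any power $\pi^m$ to a finite product $F_m$ of factors $1-\omega\pi^jT^{-r}$, where $j,r\ge1$ and $\omega$ is a root of unity in $L$. Indeed, take $F_1=1$. If $F_m$ has been found, write
$$F-F_m\equiv-\pi^m\sum_r\omega_rT^{-r}\pmod{\pi^{m+1}},$$
where each $\omega_r$ is zero or a root of unity, and put $F_{m+1}=F_m\prod_r(1-\omega_r\pi^mT^{-r})$.

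So each $F_z$ is approximated on $|T|=1$ by a product $\prod_i(1-t_{z,i}/T)$, where all $t_{z,i}$ lie in $\koo$ and in the group generated by one root of $\pi$ and one root of unity. Replace $t_{z,i}$ by $t_{z,i}\eta^i$, with $\eta$ close to $1$ and outside a finite set. This makes them distinct for each $z$, and $\eta$ is the third generator of $\Gamma_0$. For the $t'_{z,i}$ take distinct high powers of $\pi$.

\begin{pro}\label{dirichlet} Let $a$ and $D$ be as in \ref{good}, let $u:D\to1+\koo$ be a map and let $0<\epsilon<1$. There are a subgroup $\Gamma\subset k^{\times}$ with four generators and a simple meromorphic function $f$ on $X$ such that:\\
(i) $a(y)\in\Gamma$ for every zero or pole $y$ of $f$.\\
(ii) For every $z\in D$ there is a $\gamma_z\in\Gamma$ with $|f(z)\gamma_z^{-1}u(z)^{-1}-1|<\epsilon$.
\end{pro}

\pf (a) The closure of $D\cup P$ in $\XX$ is an ample divisor, because it meets every $Y_v$. So its complement is affine. Let $B$ be the coordinate ring of this complement. Reduction maps $B$ onto $\OO(Y-(\tilde D\cup\tilde P))$.

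If $z\in D$ specializes to $Y_v$, then $T=a/c_v$ is a coordinate on the residue disc of $z$. Every $h\in B$ has an expansion in $\ko[[T]][T^{-1}]$ there. Let $\lambda_z(h)\in\ko$ be its constant term. Its reduction is the residue of $\tilde h\,da_v/a_v$ at $\tilde z$, which is $\tilde h(\tilde z)$ if $\tilde h$ is regular at $\tilde z$. We claim that
$$\lambda=(\lambda_z)_z:B\to(\ko)^D$$
is surjective. By Nakayama's lemma it suffices to show that the image $V$ of $B$ in $\tilde k^D$ contains each basis vector $e_z$.

Let $\tilde z\in Y_v$. Suppose first that $v$ is outer. By Riemann--Roch there is a function on $Y_v$ with poles only in $\tilde P$ which is $1$ at $\tilde z$, and $0$ at the nodes and at the other points of $\tilde D$. Extended by zero to $Y$, it maps to $e_z$.

For inner $v$ we use induction on the number of edges separating $v$ from an outer vertex. Let $q$ be a node joining $Y_v$ to a component $Y_w$ which has already been treated, and choose $z'\in D$ with $\tilde z'\in Y_w$. There is a function $\tilde h$ on $Y_v\cup Y_w$, with poles only at $\tilde z$ and $\tilde z'$, which is $1$ at $q$ and $0$ at all other nodes and all other points of $\tilde D$. Extend it by zero. By the residue theorem on $Y_v$ its image is $-\ord_q(a_v)e_z$ plus a multiple of $e_{z'}$. Since $e_{z'}\in V$ and $\ord_q(a_v)$ is prime to $p$, we get $e_z\in V$. This proves the claim.

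(b) Let $b=1+\mu h$ with $\mu\in\koo$ and $h\in B$. On the residue disc of $z$, Weierstrass preparation gives a unique factorization
$$b=F_zU_z,\qquad F_z\in1+\mu T^{-1}\ko[T^{-1}],\qquad U_z\in1+\mu\ko[[T]].$$
Here $F_z=\prod(1-t/T)$, where $t$ runs through the zeros $\ne0$ of $b$ in the disc. Put $\sigma_z(b)=U_z(0)$. The map $\sigma_z$ is multiplicative on $1+\koo B$, and comparing constant terms we find
$$\sigma_z(1+\mu h)\equiv1+\mu\lambda_z(h)\pmod{\mu^2}.$$
By (a), any element of $(1+\mu\ko)^D$ is congruent modulo $\mu^2$ to $(\sigma_z(b))_z$ for some $b\in1+\mu B$. Repeating this finitely often we obtain $b\in1+\koo B$ with
$$|\sigma_z(b)u(z)^{-1}-1|<\epsilon\qquad\mbox{for all }z\in D.$$

(c) Fix this $b$. All its zeros and poles on $X$ lie in the residue discs of $D$. Choose constants $c_z$ with $|c_z|<|c_v|$, where $\tilde z\in Y_v$, such that $|a|<|c_z|$ at the zeros of $b$ in the residue disc of $z$. Since $\log|k^{\times}|={\mathbb Q}$, we can take all $c_z$ to be powers of a single element $\varpi$. From now on we use the coordinate $T=a/c_z$, and we let $\Delta_z$ be the closed disc $|T|\le1$ inside the residue disc of $z$. The zeros of $F_z$ satisfy $|T|<1$, so $F_z$ still lies in $1+T^{-1}\koo[T^{-1}]$.

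Let $\delta$ be the number which $(*)$ in \ref{cartan} attaches to $\epsilon$ and the $\Delta_z$. Choose $\Gamma_0$ and $G_z$ by \ref{witt}. Let $f_0$ be the function which $(*)$ yields for $H_z=G_z/F_z$. Put $f=bf_0$, and let $\Gamma$ be generated by $\Gamma_0$ and $\varpi$.

The function $f$ has no zeros or poles outside the $\Delta_z$. On $\Delta_z$ it is the product of $G_zU_z$ with a unit at distance $<\epsilon$ from $1$. Hence $f$ is simple, and at its zeros and poles $a$ takes the values $c_zt_{z,i}$ and $c_zt'_{z,i}$. This gives (i). Assertion (ii) holds with $\gamma_z=G_z(0)=\prod_it_{z,i}/t'_{z,i}$.

\section{Bounded generation}

\para\label{menn} For a ring $R$ let $M(R)$ be the universal group of Mennicke symbols. It is the abelian group with one generator $[a,b]$ for each pair with $aR+bR=R$, and with the relations
$$[a,b]=[a+tb,b]=[a,b+ta],\qquad[a,bb']=[a,b][a,b'].$$
They imply $[a,1]=1$, and hence $[a,e]=1$ for a unit $e$. Elementary operations carry $(a,b)$ to $(b,-a)$, so $[a,b]=[b,a]$. In particular the symbol is multiplicative in both arguments.

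Sending $[a,b]$ to the class of a matrix in $\SL_2(R)$ with first row $(a,b)$ defines a homomorphism $M(R)\to\SK_1(R)$ (\cite{mi}, \S13). If $R$ has stable rank $\le2$ and $n\ge3$, then $\SL_n(R)=E_n(R)\SL_2(R)$ (\cite{ba}), and the map $\SL_n(R)/E_n(R)\to\SK_1(R)$ is injective (\cite{va1}). For such a ring $M(R)=1$ therefore implies $\SL_n(R)=E_n(R)$.

\para\label{conv} Fix a sequence of fields $k_i$ and of curves $X_i=\spm(A_i)$ as in section 4. The residue characteristic may vary with $i$. Put $R=\prod_iA_i$. Dedekind domains have stable rank $\le2$, and this property passes to products. Our aim is to show $M(R)=1$.

We suppress the index $i$. Thus a function, a finite set, a constant or an integer means a sequence of such objects. Constructions and estimates are carried out for each $i$ separately, and no uniformity in $i$ is required of them. Only the identities in $M(R)$ involve all $i$ at once, so the number of factors in such an identity must not depend on $i$. For $b\in R$ and a sequence $m=(m_i)$ of integers $\ge0$ we write $b^m=(b_i^{m_i})_i$. The next lemma is a form of the power lemma of Carter and Keller (\cite{ck}, Lemma 1).

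\begin{lem}\label{power} For every such $m$ there is an endomorphism $\phi_m$ of $M(R)$ with $\phi_m[a,b]=[a,b^m]$. If $\xi\in M(R)$ is killed by $\phi_m$ and $\phi_{m'}$, where $m_i$ and $m'_i$ are positive and coprime for all $i$, then $\xi=1$.
\end{lem}

\pf We first show that $[1-bd,b^m]=1$ for all $b,d\in R$. Consider
$$Q=\begin{pmatrix}b&bd-1\\1&d\end{pmatrix}\in\SL_2(R).$$
By the Cayley--Hamilton theorem, applied in each factor, $Q^m=f+gQ$ with $f,g\in R$. Let $e=f+gb$ be its upper left entry. Taking determinants gives
$$e(f+gd)+g^2(1-bd)=1.$$
Hence $[e,g]^2[e,1-bd]=1$, and $f^2\equiv1$ modulo $g$. But $[e,g]^2=[f,g]^2=[f^2,g]=1$, so $[e,1-bd]=1$. Since $Q$ is triangular modulo $1-bd$, we have $e\equiv b^m$ modulo $1-bd$. This proves the assertion.

Now let $aa'+bd=1$ and $t\in R$. Both $aa'$ and $(a+tb)a'$ are congruent to $1$ modulo $b$. Therefore
$$[a,b^m]=[a',b^m]^{-1}=[a+tb,b^m].$$
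The other relations of \ref{menn} are clearly respected, so $\phi_m$ exists. One has $\phi_{m+m'}(\xi)=\phi_m(\xi)\phi_{m'}(\xi)$ and $\phi_{mm'}=\phi_m\circ\phi_{m'}$. For the last statement choose sequences $r,r'\ge0$ with $rm=r'm'+1$.

\para\label{weight} A weight is a map $u:X\to k^{\times}$ which equals $1$ outside a finite set $S$. Following the definition of Mennicke symbols for ideals in \cite{bms}, we attach to $u$ a class $\langle u\rangle\in M(R)$. Choose a simple $a\in A$ vanishing on $S$ (\ref{simple}) and $b\in A$ agreeing with $u$ on $Z(a)$, and put $\langle u\rangle=[a,b]$.

The choice of $b$ is irrelevant, since $b$ is determined modulo $a$. Let $a'$ be a second choice for $a$. Take $c\ne0$ in $A$ vanishing on $Z(a)-S$ and nowhere on $S$. Then $c'=ca'/a$ lies in $A$, and it vanishes on $Z(a')-S$ and nowhere on $S$. Take $b$ equal to $u$ on $S$ and congruent to $1$ modulo $cc'$. It serves for both $a$ and $a'$, and
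$$[a,b]=[ac',b]=[a'c,b]=[a',b].$$
So $\langle u\rangle$ is well defined. Using a common $a$ for two weights we see that $u\mapsto\langle u\rangle$ is a homomorphism. By \ref{simple} it is surjective. We need two further rules, in which $a\in A$ is simple and maps on $Z(a)$ are extended by $1$.

(1) If $u$ is the restriction of a unit of $A$ to $Z(a)$, then $\langle u\rangle=1$. In particular, there is an $\epsilon>0$, depending on $a$, such that $\langle u\rangle=1$ for every $u:Z(a)\to k^{\times}$ with $|u-1|<\epsilon$. Indeed, fix $f_z\in A$ equal to $1$ at $z$ and to $0$ at the other zeros of $a$. Then $1+\sum_z(u(z)-1)f_z$ is a unit if $\epsilon$ is small.

(2) If $f$ is a simple meromorphic function without zeros or poles in $Z(a)$, then
$$\langle f|_{Z(a)}\rangle=\langle\,y\mapsto a(y)^{\ord_yf}\,\rangle,$$
where the weight on the right is $1$ outside the divisor of $f$. To see this, choose a simple $b'\in A$ which vanishes at the poles of $f$, but neither at its zeros nor on $Z(a)$. Then $b=fb'$ lies in $A$ and is simple. The two sides are $[a,b][a,b']^{-1}$ and $[b,a][b',a]^{-1}$.

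\begin{pro}\label{cyclic} Let $u$ be a weight with values in a subgroup of $k^{\times}$ with $r$ generators, where $r$ does not depend on $i$. Then $\langle u\rangle=1$.
\end{pro}

\pf We may assume $r=1$. Choose a simple $a\in A$ such that $u=1$ outside $D=Z(a)$, and write $u(z)=\gamma^{n(z)}$ for $z\in D$. By \ref{weight}(1) we may multiply $u|_D$ by a constant, so we can assume $n(z)\ge0$. We may also replace $\gamma$ by an $N$-th root and $n(z)$ by $Nn(z)$. By \ref{pic} we can thus assume that $\sum_zn(z)z$ is the divisor of some $b_0\in A$.

Let $l$ be a prime number larger than $p$ and than all $n(z)$. For each $z\in D$ choose a set $\Omega_z$ of $n(z)$ distinct $l$-th roots of unity. Fix small disjoint closed discs $\Delta_z$ around the points $z$ on which a constant multiple of $a$ is a coordinate. For $c\in k^{\times}$ put
$$H_{z,c}=\prod_{\omega\in\Omega_z}\Big(1-\frac{c\omega}{a}\Big).$$
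As $c\to0$, these functions tend to $1$ on the boundary circles of the $\Delta_z$. So $(*)$ in \ref{cartan} gives, for small $c$, meromorphic functions $f_c$ without zeros or poles outside the $\Delta_z$ and with $f_c/H_{z,c}\to1$ on $\Delta_z$. Put $b_c=b_0f_c$. On $\Delta_z$ we have
$$b_c=\frac{b_0}{a^{n(z)}}\cdot\frac{f_c}{H_{z,c}}\cdot\prod_{\omega\in\Omega_z}(a-c\omega),$$
and the first two factors are units. This formula has two consequences.

First, $b_c$ lies in $A$ and is simple, and $a^l=c^l$ at all its zeros. Hence
$$\phi_l[b_c,a]=[b_c,a^l]=[b_c,c^l]=1.$$
Secondly, $b_{\gamma c}(z)/b_c(z)$ tends to $\gamma^{n(z)}$ as $c\to0$. By \ref{weight}(1) we get, for small $c$,
$$\langle u\rangle=[a,b_{\gamma c}][a,b_c]^{-1}.$$
Therefore $\phi_l\langle u\rangle=1$. This holds for every sequence $l$ of sufficiently large primes. Take two such sequences which differ in each term and apply \ref{power}.

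\para\label{dagger} A dagger algebra is a quotient of the ring of those power series in finitely many variables which converge on some polydisc of radius $>1$. It is dense in its completion, which is an affinoid algebra. The completion map is faithfully flat and induces a bijection on maximal ideals and isomorphisms on the completed local rings (\cite{gk}, 1.6 and 1.7). In particular, an element which becomes a unit in the completion is a unit, and the completion of a smooth one-dimensional dagger algebra is smooth and one-dimensional.

\begin{satz}\label{main} For every $n\ge3$ there is a number $\nu(n)$ with the following property. Let $k$ be the completed algebraic closure of a non-archimedean local field, and let $A$ be a smooth affinoid or dagger algebra of pure dimension one over $k$. Then every element of $\SL_n(A)$ is a product of $\nu(n)$ elementary matrices.
\end{satz}

\pf We begin with connected affinoid curves. If there is no bound for these, we find $k_i$, $A_i$ and matrices $g_i\in\SL_n(A_i)$ such that $g_i$ is not a product of $i$ elementary matrices. Then $(g_i)_i\in\SL_n(R)$ does not lie in $E_n(R)$, where $R$ is as in \ref{conv}. By \ref{menn} and \ref{weight} we obtain a contradiction once we know that $\langle u\rangle=1$ for every weight $u$.

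The group $k^{\times}/(1+\koo)$ is an extension of ${\mathbb Q}$ by $\overline{\mathbb F}_p^{\times}$, so each of its finitely generated subgroups has two generators. Hence $u$ is the product of a weight with values in a group with two generators and a weight with values in $1+\koo$. By \ref{cyclic} we may assume that $u$ is of the second kind.

Choose $a$ as in \ref{good}, such that $u=1$ outside $D=Z(a)$. Choose $\epsilon<1$ for this $a$ as in \ref{weight}(1), and then $\Gamma$, $f$ and $\gamma_z$ as in \ref{dirichlet}. By \ref{dirichlet}(ii) and the two rules in \ref{weight},
$$\langle u\rangle\,\langle z\mapsto\gamma_z\rangle=\langle f|_D\rangle=\langle\,y\mapsto a(y)^{\ord_yf}\,\rangle.$$
The weight $z\mapsto\gamma_z$ has values in $\Gamma$. So has the weight on the right, by \ref{dirichlet}(i). Since $\Gamma$ has four generators, both have trivial class by \ref{cyclic}. Thus $\langle u\rangle=1$.

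So there is a bound for connected affinoid curves. After multiplying it by $n^2$ and inserting factors $e_{ij}(0)$, we may assume that the sequence of indices is the same in all factorizations. Then the bound holds for disconnected curves as well.

Finally let $A$ be a dagger algebra with completion $A'$, and let $g\in\SL_n(A)$. Factorize $g$ over $A'$ and approximate the entries of the factors by elements of $A$. We get a product $g'$ of equally many elementary matrices over $A$ with $|g'^{-1}g-1|<1$. By \ref{dagger} the leading principal minors of $g'^{-1}g$ are units of $A$. By \ref{gauss} we need only $c_n$ further factors.

\para The hypothesis on $k$ cannot be omitted. Over a field of infinite rank, \ref{long} with $\varphi=x$ shows that there is no bound even on the closed unit disc. If $k$ is as in \ref{main} and $X$ is a smooth Stein curve over $k$, then \ref{main} and \ref{kiehl} show that the products of $\nu(n)$ elementary matrices are dense in $\SL_n(\OO(X))$ for $n\ge3$. We do not know whether every element of this group is a finite product of elementary matrices.

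\begin{thebibliography}{99}

\bibitem{ba} H. Bass, K-theory and stable algebra, Publ. Math. IH\'ES {\bf 22} (1964), 5--60.

\bibitem{bms} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ ($n\ge3$) and ${\rm Sp}_{2n}$ ($n\ge2$), Publ. Math. IH\'ES {\bf 33} (1967), 59--137.

\bibitem{bgr} S. Bosch, U. G\"untzer, R. Remmert, Non-Archimedean Analysis, Springer, 1984.

\bibitem{bl} S. Bosch, W. L\"utkebohmert, Stable reduction and uniformization of abelian varieties I, Math. Ann. {\bf 270} (1985), 349--379.

\bibitem{ck} D. Carter, G. Keller, Bounded elementary generation of $\SL_n(\OO)$, Amer. J. Math. {\bf 105} (1983), 673--687.

\bibitem{fm} J. Fresnel, M. Matignon, Sur les espaces analytiques quasi-compacts de dimension 1 sur un corps valu\'e complet ultram\'etrique, Ann. Mat. Pura Appl. {\bf 145} (1986), 159--210.

\bibitem{gr} M. Gromov, Oka's principle for holomorphic sections of elliptic bundles, J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

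\bibitem{gk} E. Grosse-Kl\"onne, Rigid analytic spaces with overconvergent structure sheaf, J. reine angew. Math. {\bf 519} (2000), 73--95.

\bibitem{hk} G. Huang, F. Kutzschebauch, Parametric factorization of matrices, arXiv:2512.01071.

\bibitem{ik} B. Ivarsson, F. Kutzschebauch, Holomorphic factorization of mappings into $\SL_n({\mathbb C})$, Ann. of Math. {\bf 175} (2012), 45--69.

\bibitem{vdk1} W. van der Kallen, The $K_2$ of rings with many units, Ann. Sci. \'Ecole Norm. Sup. {\bf 10} (1977), 473--515.

\bibitem{vdk2} W. van der Kallen, $\SL_3({\mathbb C}[X])$ does not have bounded word length, in: Algebraic K-theory (Oberwolfach 1980), Lecture Notes in Math. {\bf 966}, Springer, 1982, 357--361.

\bibitem{ki} R. Kiehl, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie, Invent. Math. {\bf 2} (1967), 256--273.

\bibitem{kpv} B. Kunyavskii, E. Plotkin, N. Vavilov, Uniform bounded elementary generation of Chevalley groups, arXiv:2307.15756.

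\bibitem{la} M. Lazard, Les z\'eros d'une fonction analytique d'une variable sur un corps valu\'e complet, Publ. Math. IH\'ES {\bf 14} (1962), 47--75.

\bibitem{mi} J. Milnor, Introduction to Algebraic K-Theory, Ann. of Math. Studies {\bf 72}, Princeton, 1971.

\bibitem{mo} D. W. Morris, Bounded generation of $\SL(n,A)$ (after D. Carter, G. Keller and E. Paige), New York J. Math. {\bf 13} (2007), 383--421.

\bibitem{ni} B. Nica, On bounded elementary generation for $\SL_n$ over polynomial rings, Israel J. Math. {\bf 225} (2018), 403--410.

\bibitem{vdp} M. van der Put, The class group of a one-dimensional affinoid space, Ann. Inst. Fourier {\bf 30} (1980), 155--164.

\bibitem{st} A. Stavrova, Homotopy invariance of non-stable $K_1$-functors, J. K-Theory {\bf 13} (2014), 199--248.

\bibitem{su} A. A. Suslin, On the structure of the special linear group over polynomial rings, Math. USSR Izv. {\bf 11} (1977), 221--238.

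\bibitem{tr} A. Trost, Elementary bounded generation for $\SL_n$ for global function fields and $n\ge3$, arXiv:2206.13958.

\bibitem{va1} L. N. Vaserstein, On the stabilization of the general linear group over a ring, Math. USSR Sb. {\bf 8} (1969), 383--400.

\bibitem{va2} L. N. Vaserstein, Reduction of a matrix depending on parameters to a diagonal form by addition operations, Proc. Amer. Math. Soc. {\bf 103} (1988), 741--746.

\end{thebibliography}

\end{document}
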